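\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{booktabs}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\wtH}{\mathrm{wt}_H}
\newcommand{\wtl}{\mathrm{wt}_\lambda}
\newcommand{\dH}{d_H}
\newcommand{\dl}{d_\lambda}
\newcommand{\Gap}{\mathrm{Gap}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\Int}[1]{{#1}_{q}^{\subseteq}}
\newcommand{\Code}[2]{\mathcal{C}_{#1,#2}}

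\title[A short proof for quantum codes in the subfield metric]{Asymmetric quantum cyclic codes in the subfield metric: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Galindo, Hernando, Ruano and San-Jos\'e recently constructed Hermitian dual-containing cyclic codes over $\F_{q^2}$ whose subfield subcodes have designed distance $\delta$. They determined the possible values of $\delta$ and the largest dimension, and bounded the $\lambda$-subfield distance of these codes. Their proof classifies the orbits of cyclotomic cosets and checks an algorithm with six branches. We obtain the same results with no such classification. The zeros of an optimal code are defined by one inequality between coset leaders. Three set identities then give the construction, and inclusion--exclusion gives its optimality. The argument treats all lengths coprime to $q$ at once, allows any $q$-ary cyclic code in place of the BCH code, and gives a closed formula for the optimal dimension.
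\end{abstract}
\maketitle

\section{Introduction}

In many quantum devices, phase errors occur far more often than bit flips, and it pays to use codes that protect unequally against the two~\cite{ioffe}. Grassl, Horlemann and Weger~\cite{GHW} modelled this situation with the \emph{$\lambda$-subfield metric}. The errors on a qudit are labelled by $\F_{q^2}$ in such a way that the phase errors form the subfield $\F_q$. A phase error has weight $1$ and any other error has weight $\lambda$. Since a Hermitian dual-containing $[n,k]$ code $C$ over $\F_{q^2}$ gives an $[[n,2k-n]]_q$ stabilizer code~\cite{kkks}, one looks for such codes with large $\lambda$-subfield distance $\dl(C)$.

Galindo, Hernando, Ruano and San-Jos\'e~\cite{GHRS} found infinite families in two steps. The first is a lower bound for $\dl(C)$ in terms of Hamming distances \cite[Theorems~3.7 and~5.9]{GHRS}, which shows that the subfield subcode $C\cap\F_q^n$ should have large minimum distance. The second, which carries most of the work, is the construction of cyclic codes with this property. For $n=q^{2s}-1$ they prove that the subfield subcode can have designed distance $\delta$ exactly when
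\[
\delta\le\gamma=\frac{q^{2s}-1}{q^\tau+1},
\]
where $\tau$ is the largest odd divisor of $s$. They also show that the quantum code can have the same dimension as the $q$-ary BCH code of designed distance $\delta$, and they find the threshold $\theta(n)$ that replaces $\gamma$ whenever $q$ has even order modulo $n$ \cite[Corollary~6.6, Theorem~6.8, Proposition~6.10 and Theorem~6.15]{GHRS}. Their proof, the only one we know, sorts the orbits of $\Z_n$ under $q$ and $-1$ into five types and defines the code by an algorithm with six branches. The branches are then examined in turn for dual containment, for the designed distance, for maximality and for the dimension, and are modified for general $n$.

In this paper we give a shorter proof of all these statements, which are collected in Theorem~\ref{thm:main}. Let $B$ be the set of zeros of the $q$-ary code that we want as subfield subcode, and let $\nu(x)$ be the least residue of the form $\pm q^{2j}x$ modulo $n$. We take the cyclic code over $\F_{q^2}$ with set of zeros
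\[
Z_B=\{x\in B:\ \nu(x)\ge\nu(qx)\}.
\]
Multiplying this set by $q$ or by $-q$ reverses the inequality. Hence $Z_B\cup qZ_B=B$, and $Z_B$ can meet $-qZ_B$ only where $\nu(x)=\nu(qx)$. These ties are the solutions of $q^\tau x=\pm x$, and they constrain every other choice of zeros in the same way. This gives existence, the threshold and optimality together (Theorem~\ref{thm:split}). The only results we quote are three standard facts on cyclic codes. The simplification lies in this second step. The lower bound of the first step already has an elementary proof in~\cite{GHRS}, which we include in condensed form.

Several ingredients come from earlier work. Choosing one cyclotomic coset from each pair exchanged by a multiplier is the idea behind duadic codes~\cite[Chapter~6]{huffman}, and the splittings given by $-q$ were studied by Dicuangco, Moree and Sol\'e~\cite{DMS}. For $p$ prime and lengths dividing $p^t+1$, Dutta and Kurur~\cite{DK} described the linear cyclic stabilizer codes and showed that the parity of $t$ governs their existence. Aly, Klappenecker and Sarvepalli~\cite{AKS} used the cosets fixed by $-q$ to bound the designed distance of dual-containing BCH codes. The subgroups $\Gamma$ and $\Phi$ below, the threshold $\theta(n)$ and the use of orbit minima are due to~\cite{GHRS}. Our contribution is the formula for $Z_B$ and the argument built on it.

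Section~\ref{sec:prelim} fixes the notation, and Section~\ref{sec:bound} contains the lower bound. In Section~\ref{sec:hermitian} we prove the main theorem, check that our formula returns exactly the sets produced by the algorithm of~\cite{GHRS}, and give two examples.

\section{Preliminaries}\label{sec:prelim}

Let $q$ be a prime power, $m\ge2$ and $\lambda\ge1$. We write $\wtH$ and $\dH$ for the Hamming weight and minimum distance, with $\dH(\{0\})=\infty$. The weight $\wtl(c)$ of $c\in\F_{q^m}^n$ counts $1$ for each coordinate in $\F_q^*$ and $\lambda$ for each coordinate outside $\F_q$. For a nonzero linear code $C\subseteq\F_{q^m}^n$ we set
\[
\dl(C)=\min_{0\ne c\in C}\wtl(c),\qquad C_q=C\cap\F_q^n,\qquad \cD=\{c-c^q:c\in C\},
\]
where powers are taken coordinatewise. Note that $\cD\neq\{0\}$, because $C\not\subseteq\F_q^n$. For $m=2$, the code $C$ is \emph{Hermitian dual-containing} if it contains its dual with respect to the form $\sum_i x_iy_i^q$.

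For cyclic codes, the length $n\ge2$ is always coprime to $q$. Elements of $\Z_n=\Z/n\Z$ are compared through their representatives in $\{0,\dots,n-1\}$, and $[t]=\{1,\dots,t\}$. A set $S\subseteq\Z_n$ is \emph{$u$-closed} if $uS=S$. We denote by $\Int{S}$ the largest $q$-closed subset of $S$, and by $\Gap(S)$ the largest number of cyclically consecutive residues outside $S$. The $q^2$-cyclotomic coset of $x$ is $\cI_x=\{q^{2j}x:j\ge0\}$.

Fix a primitive $n$-th root of unity $\beta$ over $\F_q$. For a vector $c=(c_0,\dots,c_{n-1})$ over an extension of $\F_q$, put $\widehat c(x)=\sum_jc_j\beta^{-xj}$ for $x\in\Z_n$. For $t\ge1$ and $\Delta\subseteq\Z_n$, let
\[
\Code{\Delta}{q^t}=\{c\in\F_{q^t}^n:\ \supp\widehat c\subseteq\Delta\}.
\]
These are the codes denoted in the same way in~\cite{GHRS}. If $\Delta$ is $q^t$-closed, we call $Z=\Z_n\setminus\Delta$ the \emph{set of zeros} of the code. We use the following standard facts; see \cite[Sections~4.4 and~4.5]{huffman} for the first two and \cite[Lemma~13]{AKS} for the third.
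\begin{enumerate}[label=(F\arabic*)]
\item If $\Delta$ is $q^t$-closed, then $\dim_{\F_{q^t}}\Code{\Delta}{q^t}=\#\Delta$.
\item (BCH bound.) If $c\ne0$ and $\supp\widehat c\subseteq S$, then $\wtH(c)\ge\Gap(S)+1$.
\item A cyclic code over $\F_{q^2}$ with set of zeros $Z$ is Hermitian dual-containing if and only if $Z\cap(-qZ)=\emptyset$.
\end{enumerate}

Since $\widehat{c^q}(qx)=\widehat c(x)^q$, we have
\begin{equation}\label{eq:frob}
\supp\widehat{c^q}=q\supp\widehat c .
\end{equation}
In particular $\supp\widehat c$ is $q$-closed when $c\in\F_q^n$, so the subfield subcode of $\Code{\Delta}{q^m}$ is $\Code{\Delta}{q}=\Code{\Int{\Delta}}{q}$. If $\Delta$ is $q^2$-closed, then $\Int{\Delta}=\Delta\cap q\Delta$. Thus \emph{the subfield subcode of the code over $\F_{q^2}$ with zeros $Z$ is the $q$-ary code with zeros $Z\cup qZ$}.

\section{The lower bound for the subfield distance}\label{sec:bound}

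The next statement and its argument are those of \cite[Theorems~3.7 and~5.9]{GHRS}.

\begin{theorem}\label{thm:bound}
Every nonzero linear code $C\subseteq\F_{q^m}^n$ satisfies
\[
\dl(C)\ge\min\{(\lambda-1)\dH(\cD)+\dH(C),\ \dH(C_q)\},
\]
and $\cD$ may be replaced by its $\F_{q^m}$-span. If $C=\Code{\Delta}{q^m}$, with $\Delta$ nonempty and $q^m$-closed, then
\[
\dl(C)\ge\min\big\{(\lambda-1)\big(\Gap(\Delta\cup q\Delta)+1\big)+\Gap(\Delta)+1,\ \Gap(\Int{\Delta})+1\big\},
\]
where the second term can be dropped if $\Int{\Delta}=\emptyset$.
\end{theorem}

\begin{proof}
The vector $c-c^q$ is nonzero exactly at the coordinates where $c_i\notin\F_q$, so
\[
\wtl(c)=\wtH(c)+(\lambda-1)\wtH(c-c^q).
\]
For $0\ne c\in C$, either $c\in C_q$ or $c-c^q$ is a nonzero word of $\cD$, and hence of its span. This gives the first bound. For the second, apply (F2): by~\eqref{eq:frob}, the transforms of the words of $C$, $\cD$ and $C_q$ are supported in $\Delta$, $\Delta\cup q\Delta$ and $\Int{\Delta}$, respectively.
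\end{proof}

\section{Hermitian dual-containing cyclic codes}\label{sec:hermitian}

Let $r$ be the order of $q$ modulo $n$ and let $\tau$ be the largest odd divisor of $r$. When $r=2s$, this is the largest odd divisor of $s$, but we do not need $r$ to be even. Set
\[
\Gamma=\{x\in\Z_n:q^\tau x=-x\},\qquad \Phi=\{x\in\Z_n:q^\tau x=x\},\qquad \Omega=\Gamma\cup\Phi .
\]
The sets $\Gamma$ and $\Phi$ are the subgroups generated by $n/\gcd(n,q^\tau+1)$ and $n/\gcd(n,q^\tau-1)$, so they are closed under multiplication by $q$ and by $-1$. The following lemma shows that they agree with the sets $\Gamma$ and $\Phi$ of~\cite{GHRS}.

\begin{lemma}\label{lem:odd}
Let $x\in\Z_n$ and $\varepsilon\in\{1,-1\}$. Then $\cI_{qx}=\cI_{\varepsilon x}$ if and only if $q^\tau x=\varepsilon x$.
\end{lemma}

\begin{proof}
The first equality means that $q^ex=\varepsilon x$ for some odd $e>0$, so it follows from the second. Conversely, given such an $e$, the number $\gcd(e,2r)$ divides $\tau$, and we can choose $f>0$ with $ef\equiv\tau\pmod{2r}$. Then $f$ is odd and $q^\tau x=(q^e)^fx=\varepsilon^fx=\varepsilon x$.
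\end{proof}

\subsection{The construction}\label{subsec:construction}

For $x\in\Z_n$, let $\nu(x)=\min(\cI_x\cup\cI_{-x})$. The sets $\cI_x\cup\cI_{-x}$ are the orbits of the group generated by $q^2$ and $-1$, and two of them coincide exactly when they have the same minimum. By Lemma~\ref{lem:odd},
\begin{equation}\label{eq:nu}
\nu(q^2x)=\nu(-x)=\nu(x),\qquad\text{and}\qquad \nu(x)=\nu(qx)\iff x\in\Omega .
\end{equation}

\begin{definition}
Let $B\subseteq\Z_n$ be $q$-closed. A $q^2$-closed set $Z$ is \emph{$B$-admissible} if $Z\cap(-qZ)=\emptyset$ and $B\subseteq Z\cup qZ$. We also set
\[
Z_B=\{x\in B:\ \nu(x)\ge\nu(qx)\}.
\]
\end{definition}

By Section~\ref{sec:prelim}, admissibility says that the code over $\F_{q^2}$ with zeros $Z$ is Hermitian dual-containing and that its subfield subcode lies in the $q$-ary code with zeros $B$. The next result is the core of the paper.

\begin{theorem}\label{thm:split}
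Let $B\subseteq\Z_n$ be $q$-closed. A $B$-admissible set exists if and only if
\begin{equation}\label{eq:cond}
B\cap(-B)\cap\Omega=\emptyset .
\end{equation}
In that case $B\cap\Gamma=\emptyset$, the set $Z_B$ is a $B$-admissible set of least cardinality, $Z_B\cup qZ_B=B$, and
\[
2\,\#Z_B=\#B+\#(B\cap\Phi).
\]
\end{theorem}

\begin{proof}
By~\eqref{eq:nu}, $Z_B$ is $q^2$-closed. Hence $x\in qZ_B$ if and only if $qx\in Z_B$, and
\[
qZ_B=\{x\in B:\nu(x)\le\nu(qx)\},\qquad -qZ_B=\{x\in -B:\nu(x)\le\nu(qx)\}.
\]
Using~\eqref{eq:nu} again, we get
\begin{equation}\label{eq:three}
Z_B\cup qZ_B=B,\qquad Z_B\cap qZ_B=B\cap\Omega,\qquad Z_B\cap(-qZ_B)=B\cap(-B)\cap\Omega .
\end{equation}
So $Z_B$ is $B$-admissible when~\eqref{eq:cond} holds.

Conversely, let $Z$ be any $B$-admissible set. As $\tau$ is odd, $x\in Z$ if and only if $q^\tau x\in qZ$. For $x\in\Gamma$ this says that $x\in Z$ if and only if $x\in-qZ$. Thus $\Gamma$ misses $Z$, hence also $qZ$, hence also $B$. For $x\in\Phi$ it says that $x\in Z$ if and only if $x\in qZ$. Therefore
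\begin{equation}\label{eq:forced}
B\cap\Omega=B\cap\Phi\subseteq Z\cap qZ .
\end{equation}
Since $\Omega=-\Omega$, it follows that $B\cap(-B)\cap\Omega\subseteq Z\cap(-qZ)=\emptyset$, which is~\eqref{eq:cond}. Finally, \eqref{eq:forced} gives
\[
2\,\#Z=\#(Z\cup qZ)+\#(Z\cap qZ)\ge\#B+\#(B\cap\Omega),
\]
and equality holds for $Z=Z_B$ by~\eqref{eq:three}.
\end{proof}

We now specialize to BCH codes. For $1\le\delta\le n-1$, let $B_\delta$ be the smallest $q$-closed set containing $[\delta-1]$. The $q$-ary code with zeros $B_\delta$ is the BCH code of designed distance $\delta$, and we write $k_\delta=n-\#B_\delta$ for its dimension. Following~\cite{GHRS}, put
\[
\gamma(n)=\frac{n}{\gcd(n,q^\tau+1)},\qquad
\phi^*(n)=\min_{a\in\Phi\setminus\Gamma}\max\{\min\cI_a,\min\cI_{-a}\},\qquad
\theta(n)=\min\{\gamma(n),\phi^*(n)\},
\]
with $\min\emptyset=n$. (For $a\in\Phi$, the condition $a\notin\Gamma$ is equivalent, by Lemma~\ref{lem:odd}, to the condition $\cI_a\ne\cI_{-a}$ used there.) We say that a $q^2$-closed set $\Delta$ is \emph{$\delta$-feasible} if $\Code{\Delta}{q^2}$ is Hermitian dual-containing and $\Int{\Delta}\cap[\delta-1]=\emptyset$.

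\begin{theorem}\label{thm:main}
Let $n$ be coprime to $q$ and let $1\le\delta\le n-1$.
\begin{enumerate}[label=(\roman*)]
\item A $\delta$-feasible set exists if and only if $\delta\le\theta(n)$.
\item If $\delta\le\theta(n)$, then $\Delta^+=\Z_n\setminus Z_{B_\delta}$ is a $\delta$-feasible set of largest cardinality. The subfield subcode of $\Code{\Delta^+}{q^2}$ is the BCH code with zeros $B_\delta$, and the quantum dimension is
\[
2\dim_{\F_{q^2}}\Code{\Delta^+}{q^2}-n=k_\delta-\#(B_\delta\cap\Phi).
\]
\item If $\Delta$ is $q^2$-closed and $\Code{\Delta}{q^2}$ is Hermitian dual-containing, then $\Gamma\subseteq\Int{\Delta}$ and $\Gap(\Int{\Delta})\le\gamma(n)-1$.
\item If $\Delta$ is $\delta$-feasible, then $\Gap(\Int{\Delta})\ge\delta-1$, $\dH(\Code{\Delta}{q})\ge\delta$ and, for every $\lambda\ge1$,
\[
\dl(\Code{\Delta}{q^2})\ge\min\big\{(\lambda-1)\big(\Gap(\Delta\cup q\Delta)+1\big)+\Gap(\Delta)+1,\ \delta\big\}\ge\min\{\lambda+\Gap(\Delta),\delta\}.
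\]
\item If $n=q^{2s}-1$, then $\theta(n)=\gamma(n)=(q^{2s}-1)/(q^\tau+1)$, and the quantum dimension in~(ii) equals $k_\delta$.
\end{enumerate}
\end{theorem}

\begin{proof}
A set $\Delta$ is $\delta$-feasible exactly when $\Z_n\setminus\Delta$ is $B_\delta$-admissible, so Theorem~\ref{thm:split} applies with $B=B_\delta$.

(i) We spell out~\eqref{eq:cond}. If $x\in B_\delta\cap\Gamma$, then $-x=q^\tau x\in B_\delta$. So $B_\delta\cap(-B_\delta)$ misses $\Gamma$ if and only if $B_\delta$ does, that is, if and only if $\delta\le\gamma(n)$. For $a\in\Phi\setminus\Gamma$, the sets $\cI_a$ and $\cI_{-a}$ are the $q$-cyclotomic cosets of the nonzero residues $a$ and $-a$. So $B_\delta\cap(-B_\delta)$ misses $\Phi\setminus\Gamma$ if and only if $\delta\le\phi^*(n)$.

(ii) This is the second part of Theorem~\ref{thm:split}, together with (F1).

(iii) The set $Z=\Z_n\setminus\Delta$ is $B$-admissible for $B=Z\cup qZ=\Z_n\setminus\Int{\Delta}$, so $B\cap\Gamma=\emptyset$. Any $\gamma(n)$ consecutive residues include an element of $\Gamma$.

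(iv) The first claim holds by definition. The others follow from (F2) and Theorem~\ref{thm:bound}; note that $0\in\Delta$ by~(iii).

(v) Here $r=2s$, and both $q^\tau+1$ and $q^\tau-1$ divide $n$. Hence $\gamma(n)=n/(q^\tau+1)$, while every nonzero element of $\Phi$ is at least $n/(q^\tau-1)>\gamma(n)$. Thus $\phi^*(n)\ge\gamma(n)$, and the $q$-closed set $\Phi$ misses $B_\delta$ for $\delta\le\gamma(n)$.
\end{proof}

\begin{remark}
Items (i) and (ii) do not assume that $r$ is even. The formula in (ii) also measures exactly how far the quantum dimension falls below $k_\delta$, a phenomenon noted in \cite[Remark~6.16]{GHRS}. Moreover, \eqref{eq:three} and~\eqref{eq:forced} give $\Delta^+\cup q\Delta^+=\Z_n\setminus(B_\delta\cap\Phi)$. In particular $\Gap(\Delta^+\cup q\Delta^+)=0$ whenever $n=q^{2s}-1$, as observed for eight pairs $(q,s)$ in \cite[Table~2]{GHRS}.
\end{remark}

\subsection{Comparison with the original algorithm}\label{subsec:algorithm}

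The proof of Theorem~\ref{thm:main} is complete. The results of~\cite{GHRS} are phrased in terms of two specific sets, an optimal one $\cI^+(\delta)$ and a smaller one $\cI(\delta)$. We check here that both are given by our formula, so that those statements are recovered literally.

Let $\delta\le\theta(n)$. Put $U_a=\cI_a\cup\cI_{qa}\cup\cI_{-a}\cup\cI_{-qa}$, $\cA'=\{a:a=\min U_a\}$ and $n_a=\#\cI_a$. The sets $U_a$, $a\in\cA'$, partition $\Z_n$. Table~\ref{tab:alg} restates \cite[Algorithm~1]{GHRS}, including the change made for general lengths in \cite[Theorem~6.15]{GHRS}, by listing the cosets that it leaves out of each $U_a$. We have used Lemma~\ref{lem:odd} to describe the classes $S_1,\dots,S_6$ into which it divides $\cA'$.

\begin{table}[ht]
\centering
\small
\caption{The definition of $\cI(\delta)$ and $\cI^+(\delta)$ in~\cite{GHRS}.}\label{tab:alg}
\begin{tabular}{@{}clll@{}}
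\toprule
Class & Condition on $a\in\cA'$ & $U_a\setminus\cI(\delta)$ & $U_a\setminus\cI^+(\delta)$\\
\midrule
$S_1$ & $a\in\Gamma\cap\Phi$ & $\emptyset$ & $\emptyset$\\
$S_2$ & $a\in\Gamma\setminus\Phi$ & $\emptyset$ & $\emptyset$\\
$S_3$ & $a\notin\Omega$, $\cI_a=\cI_{-a}$ & $\cI_{qa}$ & $\cI_{qa}$ if $a<\delta$, else $\emptyset$\\
$S_4$ & $a\in\Phi\setminus\Gamma$ & $\cI_a$ if $a<\delta$, else $\cI_{-a}$ & $\cI_a$ if $a<\delta$, else $\emptyset$\\
$S_5$ & $a\notin\Omega$, $\cI_a\ne\cI_{-a}$, $-a\in B_\delta$ & $\cI_{qa}\cup\cI_{-qa}$ & $\cI_{qa}\cup\cI_{-qa}$\\
$S_6$ & $a\notin\Omega$, $\cI_a\ne\cI_{-a}$, $-a\notin B_\delta$ & $\cI_{qa}$ & $\cI_{qa}$ if $a<\delta$, else $\emptyset$\\
\bottomrule
\end{tabular}
\end{table}

\begin{proposition}\label{prop:alg}
Let $B'$ be the smallest $q$-closed set containing $B_\delta$, the set $\cA'\setminus\Omega$, and the elements $-a$ with $a\in S_4$ and $a\ge\delta$. Then $\cI^+(\delta)=\Z_n\setminus Z_{B_\delta}$ and $\cI(\delta)=\Z_n\setminus Z_{B'}$. Both sets are $\delta$-feasible, and the dimensions of the corresponding codes over $\F_{q^2}$ are
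\begin{align*}
\#\cI(\delta)&=\sum_{a\in S_1\cup S_3\cup S_4}n_a+2\sum_{a\in S_2\cup S_5}n_a+3\sum_{a\in S_6}n_a,\\
\#\cI^+(\delta)&=\#\cI(\delta)+\sum_{a\in S_3\cup S_4\cup S_6,\ a\ge\delta}n_a .
\end{align*}
\end{proposition}

\begin{proof}
Let $a\in\cA'$ and let $B$ be $q$-closed. Since $\nu(a)=a\le\nu(qa)$, \eqref{eq:nu} shows that $Z_B\cap U_a$ equals $B\cap U_a$ if $a\in\Omega$, and $B\cap(\cI_{qa}\cup\cI_{-qa})$ otherwise. The set $B_\delta$ misses $\Gamma$. For $a\ne0$, it contains $a$ if $a<\delta$ and misses $U_a$ if $a\ge\delta$. For $a\in S_4$, it does not contain both $a$ and $-a$, by~\eqref{eq:cond}. Substituting $B=B'$ and $B=B_\delta$ now gives the last two columns of Table~\ref{tab:alg}.

The set $B'$ also misses $\Gamma$, and it contains only one of $\cI_a$ and $\cI_{-a}$ for each $a\in S_4$. So it satisfies~\eqref{eq:cond}, and $Z_{B'}$ is $B'$-admissible, hence $B_\delta$-admissible. Finally, $U_a$ consists of $1,2,2,2,4,4$ cosets of size $n_a$ for $a$ in $S_1,\dots,S_6$, respectively, and the two formulas are read from the table.
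\end{proof}

For $n=q^{2s}-1$, every $a\in S_4$ exceeds $\gamma(n)\ge\delta$, and these formulas become those of \cite[Theorem~6.8(iii)]{GHRS}. The other three items of that theorem follow from Proposition~\ref{prop:alg} and Theorem~\ref{thm:main}(iv).

\subsection{Examples}

We revisit two codes from \cite[Examples~6.12 and~6.17]{GHRS}.

\begin{example}
Let $q=2$ and $n=15$, so that $\tau=1$ and $\theta(15)=5$. The set $B_5$ is the union of $\cI_1=\{1,4\}$, $\cI_2=\{2,8\}$, $\cI_3=\{3,12\}$ and $\cI_6=\{6,9\}$, on which $\nu$ takes the values $1$, $2$, $3$ and $6$. Multiplication by $2$ exchanges $\cI_1$ with $\cI_2$ and $\cI_3$ with $\cI_6$, so $Z_{B_5}=\{2,6,8,9\}$. We obtain a Hermitian dual-containing $[15,11]_4$ code $C$ with $\dl(C)\ge\min\{\lambda+2,5\}$, and hence a $[[15,7]]_2$ quantum code.
\end{example}

\begin{example}
Let $q=4$ and $n=51$. Then $r=4$, $\tau=1$, $\Gamma=\{0\}$ and $\Phi=\{0,17,34\}$. Condition~\eqref{eq:cond} only forbids $B$ from containing $0$, or both $17$ and $34$, so $\theta(51)=34$. The complement of $B_{34}$ is $\{0,34,35,38,47,50\}$, and $B_{34}\cap\Phi=\{17\}$. By Theorem~\ref{thm:main}(ii), the best quantum dimension for $\delta=34$ is $6-1=5$.
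\end{example}

\section*{Statements and declarations}

This paper was written by Claude (Anthropic), a large language model. No proof or example in it relies on a computer calculation.

\end{document}
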